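\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand\calA{\mathcal{A}}
\newcommand\calB{\mathcal{B}}
\newcommand\calI{\mathcal{I}}
\newcommand\calR{\mathcal{R}}
\newcommand\N{\mathbb{N}}
\newcommand\cee{\mathfrak{c}}
\newcommand\CH{\mathsf{CH}}
\newcommand\asdim{\operatorname{asdim}}
\newcommand\cl{\operatorname{cl}}
\newcommand\Fr{\operatorname{Fr}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Ind{\operatorname{Ind}}
\let\epsilon\varepsilon
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Inductive dimension and Higson coronas}
\author{Claude}
\date{Autonomous unpublished manuscript}

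\begin{abstract}
The three classical dimension functions agree on the Higson corona of a proper
metric space of finite asymptotic dimension.
We show that their agreement on all Higson coronas is independent of
$\mathsf{ZFC}$.
There is a metric space of bounded geometry whose corona has covering
dimension~$1$, and whose inductive dimensions equal~$1$ under the Continuum
Hypothesis but are infinite in the Cohen model.
In that model this answers a question of Siegert on Ponomarev's cofinal
dimension.
\end{abstract}

\maketitle

\section*{Introduction}

The Higson corona $\nu X$ of a proper metric space~$X$ is a compact space,
not metrizable when $X$ is unbounded, that reflects the large-scale geometry
of~$X$.
Compact spaces satisfy $\dim\le\ind\le\Ind$, and both inequalities may be
strict.
For a large class of coronas this does not happen, by work of Dranishnikov,
Keesling, Uspenskij and Zarichnyi \cite{DKU,Dr1,Dr2,DZ}.

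\begin{thm}
If $X$ is an unbounded proper metric space of finite asymptotic dimension then
$\dim\nu X=\ind\nu X=\Ind\nu X=\asdim X$.
\end{thm}

We consider the coincidence problem that remains: are the first two equalities
true for \emph{every} proper metric space?
It underlies several questions in the literature.
Dranishnikov asked whether his asymptotic inductive dimension always equals
$\dim\nu X$, and whether it always equals $\Ind\nu X$; see \cite{Dr1} and the
discussion in~\cite{GS}.
Grzegrzolka and Siegert~\cite{GS} answered the first of these negatively in the
wider setting of coarse proximity spaces.
Siegert \cite[Question~9.1]{Si} asked whether a Higson corona~$Z$ can satisfy
$\dim Z<\Delta Z$, where $\Delta$ is Ponomarev's cofinal dimension, which is an
upper bound for~$\Ind$.

The coincidence problem turns out to be undecidable.
By the \emph{Cohen model} we mean an extension of a model of the Continuum
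Hypothesis ($\CH$) by $\aleph_2$ Cohen reals.

\begin{mainthm}
Under $\CH$ the dimensions $\dim$, $\ind$ and $\Ind$ agree on every Higson
corona.
On the other hand, there are proper metric spaces $X_k$ of bounded geometry,
for $k=1,2,\dots,\infty$, such that $\dim\nu X_k=1$ and, in the Cohen model,
$\ind\nu X_k=\Ind\nu X_k=k$.
\end{mainthm}

The first half follows quickly from a theorem of Hart and van Mill~\cite{HvM},
as we explain in Section~\ref{sec.CH}; the work is in the second half.
The spaces are built in Section~\ref{sec.towers} from towers of expanders.
They necessarily have infinite asymptotic dimension, so already the finiteness
of $\dim\nu X_k$ needs an argument (compare \cite[Problem~1]{Dr1}); it is given,
in $\mathsf{ZFC}$, in Section~\ref{sec.upper}.
In Section~\ref{sec.thick} we prove the lower bound for~$\ind$.
As in Lokucievski\u{\i}'s classical example (see~\cite{En}) we force partitions
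to be large, but here the cause is an interpolation property of the Cohen
model.
That section ends with the space $X_\infty$ and the application to Siegert's
question.

Our spaces are not groups, and we have not been able to decide the following.

\begin{question}
Is it consistent that $\dim\nu G<\ind\nu G$ for a finitely generated group~$G$?
\end{question}

\subsection*{Some preliminaries}

A bounded continuous real function $f$ on a proper metric space $X$ is a
\emph{Higson function} if for every $r$ the oscillation of $f$ on the ball
$B(x,r)$ tends to~$0$ as $x\to\infty$.
These are exactly the functions that extend to the Higson compactification~$hX$,
and $\nu X=hX\setminus X$.
We use the same letter for a function and its extension.
For $A\subseteq X$ we put $A^*=\nu X\cap\cl_{hX}A$.
This set does not change if $A$ is replaced by a bounded neighbourhood of~$A$,
and for closed~$A$ it is homeomorphic to~$\nu A$, see~\cite{DKU}.

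An \emph{$r$-chain} is a finite sequence whose consecutive terms are at distance
at most~$r$.
We have $\asdim X\le1$ if for every $r$ the points of $X$ can be coloured with
two colours so that the monochromatic $r$-chains have uniformly bounded
diameters.
A discrete metric space has \emph{bounded geometry} if for every~$r$ the balls
of radius~$r$ have uniformly bounded cardinalities.
In a graph, $N_r(A)$ is the set of vertices within graph distance $r$ of~$A$.

For dimension theory we refer to~\cite{En}.
A \emph{partition} in $Z$ between $F$ and $G$ is a set $Z\setminus(U\cup V)$,
where $U\supseteq F$ and $V\supseteq G$ are disjoint and open in~$Z$.
We shall use Dowker's theorem: if a normal space has a closed subset~$C$ such
that $C$ and all closed sets disjoint from~$C$ have covering dimension at
most~$n$, then so does the space.

\section{Coronas under the Continuum Hypothesis}
\label{sec.CH}

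A compact space is an \emph{$F$-space} if disjoint cozero sets have disjoint
closures.
The next lemma is known, see~\cite{Ke}; we include the short proof.

\begin{lemma}\label{lem.F}
The corona of an unbounded proper metric space is a compact $F$-space of
weight~$\cee$.
\end{lemma}

\begin{proof}
Two disjoint cozero sets of $\nu X$ can be written as $\{f>0\}$ and $\{f<0\}$
for one Higson function~$f$.
Let $|x|$ be the distance from $x$ to a base point.
Choose numbers $r_j$, with $r_{j+1}\ge r_j+1$, such that $f$ oscillates by at
most $j^{-2}$ on $B(x,j)$ whenever $|x|\ge r_j$.
Let $\theta$ be the piecewise linear function with $\theta(r_j)=1/j$ that is
constant below~$r_1$, and put $g(x)=f(x)/\bigl(|f(x)|+\theta(|x|)\bigr)$.
Then
$$
|g(x)-g(y)|\le\frac{|f(x)-f(y)|}{\theta(|x|)}
  +\Bigl|\log\frac{\theta(|x|)}{\theta(|y|)}\Bigr|,
$$
so $g$ is a Higson function.
It equals $1$ on the first cozero set and $-1$ on the second.

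The weight is at most $\cee$ because $X$ is separable, and at least~$\cee$
because $\nu X$ contains a copy of~$\beta\N\setminus\N$.
\end{proof}

Hart and van Mill proved, assuming $\CH$, that $\dim Z=\ind Z=\Ind Z$ for every
compact $F$-space $Z$ of weight~$\cee$ \cite[Theorem~2.1]{HvM}.
This gives the first half of the Main Theorem.

\begin{theorem}[$\CH$]\label{thm.CH}
Every proper metric space $X$ satisfies $\dim\nu X=\ind\nu X=\Ind\nu X$.\qed
\end{theorem}

\section{Towers of expanders}
\label{sec.towers}

We shall repeatedly replace the vertices of a graph by large expanders, in such
a way that sets that are small in each expander are close to forests.
The proof is the usual first moment calculation for local sparseness of random
graphs, as in~\cite{ABLT}; what matters for us is that the constants do not
depend on the size of the given graph.

\begin{lemma}\label{lem.lift}
There are numbers $\delta(k,j)>0$, for $k,j\ge1$, with the following property.
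Let $\Gamma$ be a finite graph of maximal degree at most $4(k-1)$ and let
$n\ge1$.
For all large~$N$ there is a graph on $\Gamma\times\{1,\dots,N\}$, whose
\emph{fibers} are the sets $\{v\}\times\{1,\dots,N\}$, such that
\begin{enumerate}
\item two distinct fibers are joined by a perfect matching if they lie over
      adjacent vertices, and by no edges otherwise;
\item every fiber induces a graph of maximal degree at most~$4$ in which each
      set~$A$ with $|A|\le N/2$ has at least $|A|/16$ neighbours outside~$A$;
\item if $j\le n$ and $A$ meets every fiber in at most $\delta(k,j)N$ points,
      then $A$ spans at most $(1+1/j)|A|$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose, uniformly and independently, a bijection between the two fibers over
each edge of~$\Gamma$ and two permutations of each fiber.
Join every point to its images, and discard loops and repeated edges.
Then (1)~holds.
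By Friedman's theorem~\cite{Fr} the $4$-regular multigraph given by two random
permutations has second eigenvalue at most $2\sqrt3+o(1)<7/2$, with probability
tending to~$1$.
In that event at least $|A|/4$ edges leave each set $A$ with $|A|\le N/2$.
So (2)~holds with probability tending to~$1$.

For (3) fix $j$, put $\epsilon=1/j$ and $K=e\cdot2^{4k+1}$, and take
$\delta=\delta(k,j)<1/2$ with $K(2\delta)^\epsilon\le1/2$.
If (3) fails for $j$ then it fails for a connected set~$A$.
This set contains a cycle, so its edges can be oriented in such a way that every
vertex is the head of an edge.
Let $a_v$ be the number of points of $A$ over~$v$, let $e_v$ be the number of
edges with head over~$v$, and let $a=|A|$.
Then $e_v\ge a_v$ for all~$v$ and $\sum_v(e_v-a_v)\ge\epsilon a$.

Fix the numbers $a_v$.
There are at most $\prod_v(eN/a_v)^{a_v}$ choices for~$A$.
There are at most $2^{4ka}$ ways to say which bijections, or inverses, supply
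the outgoing edges at each point of~$A$, and this choice determines the~$e_v$.
There are then at most $\prod_va_v^{e_v}$ choices for the heads.
Each bijection is prescribed at no more than $N/2$ points, so the probability
that the chosen edges are present is at most $\prod_v(2/N)^{e_v}$.
Now
$$
2^{4ka}\prod_v\Bigl(\frac{eN}{a_v}\Bigr)^{a_v}\Bigl(\frac{2a_v}N\Bigr)^{e_v}
=K^a\prod_v\Bigl(\frac{2a_v}N\Bigr)^{e_v-a_v}
\le\bigl(K(2\min\{\delta,a/N\})^\epsilon\bigr)^a ,
$$
where the products are over those $v$ with $a_v>0$.
Hence (3) fails for $j$ with probability at most
$$
\sum_{a\ge1}(a+1)^{|\Gamma|}\bigl(K(2\min\{\delta,a/N\})^\epsilon\bigr)^a .
$$
The $a$th term is at most $(a+1)^{|\Gamma|}2^{-a}$ and tends to $0$ as
$N\to\infty$, so the sum tends to~$0$.
\end{proof}

For $n\ge1$ let $\Gamma_{0,n}$ be a single vertex, and obtain $\Gamma_{k,n}$
from $\Gamma_{k-1,n}$ by the lemma, with $N\ge2(4k+1)^n$.
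The graph $\Gamma_{k,n}$ is connected and has maximal degree at most~$4k$.
Put
$$
X_k=\bigsqcup_{n\ge1}\Gamma_{k,n}\qquad\text{and}\qquad
X_\infty=\bigsqcup_{k\ge1}X_k .
$$
To metrize these sets, give $\Gamma_{k,n}$ its graph metric multiplied by~$k$,
and let $\rho_{k,n}$ be its diameter plus $k+n$.
Points of different pieces $\Gamma_{k,n}$ and $\Gamma_{l,m}$ are at distance
$\rho_{k,n}+\rho_{l,m}$.
For each~$r$, all but finitely many pairs of distinct points at distance at
most~$r$ lie in a single piece $\Gamma_{k,n}$ with $k\le r$.
So our spaces are proper and have bounded geometry.

Until Subsection~\ref{sec.infinite} the index $k$ is finite, and distances
inside a piece are graph distances.
A bounded function $f$ on~$X_k$ is a Higson function exactly when
$$
o_n(f)=\max\bigl\{|f(x)-f(y)|:xy\text{ is an edge of }\Gamma_{k,n}\bigr\}
$$
tends to~$0$.
In particular $\nu X_0=\beta\N\setminus\N$, and for $i\le k$ the projection
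$X_k\to X_i$ induces a continuous map $\nu X_k\to\nu X_i$.

When $k$ is fixed and $v\in\Gamma_{i,n}$ with $i\le k$, we write $[v]$ for the
set of points of $\Gamma_{k,n}$ that project to~$v$.
For $A\subseteq X_k$ we put $\mu_v(A)=|A\cap[v]|/|[v]|$.
If $i<k$ then $\mu_v(A)$ is the average of $\mu_u(A)$ over the fiber of $v$
in~$\Gamma_{i+1,n}$.
The next two lemmas express the familiar concentration of measure on
expanders~\cite{AM}.

\begin{lemma}\label{lem.mix}
Given $k$, $r$ and $\eta>0$ there is an $R$ such that the following holds for
all $n$ and all $i\le k$.
If $v,w\in\Gamma_{i,n}$ are at distance at most~$r$, and if $\mu_v(A)\ge\eta$
and $\mu_w(B)\ge\eta$, then $A\cap[v]$ and $B\cap[w]$ are at distance at
most~$R$.
Consequently $\mu_v(A)\ge\eta$ implies $\mu_w(N_R(A))>1-\eta$.
\end{lemma}

\begin{proof}
We use downward induction on~$i$; for $i=k$ take $R=r$.
Let $i<k$.
The set $A'$ of those $u$ in the fiber of~$v$ with $\mu_u(A)\ge\eta/2$ makes up
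at least a fraction $\eta/2$ of that fiber.
Define $B'$ over $w$ in the same way.
At most $r$ matchings carry $A'$ to a set of the same size over~$w$.
Within a fiber, passing to the $1$-neighbourhood multiplies the size of a set by
at least $17/16$ until it exceeds half of the fiber.
So the distance between $A'$ and $B'$ is bounded in terms of $r$ and~$\eta$, and
the inductive hypothesis applies.
\end{proof}

\begin{lemma}\label{lem.median}
Let $f$ be a Higson function on $X_k$, let $i\le k$, and for $v\in X_i$ let
$g(v)$ be a median of $f$ on~$[v]$.
Then $g$ is a Higson function on $X_i$, and for every $\epsilon>0$
$$
\lim_{n\to\infty}\ \max_{v\in\Gamma_{i,n}}
 \mu_v\bigl(\{x:|f(x)-g(v)|>\epsilon\}\bigr)=0 .
$$
\end{lemma}

\begin{proof}
Let $0<\eta\le1/2$ and take $R$ from Lemma~\ref{lem.mix}, for $r=1$.
If $v$ and $w$ are adjacent, then the sets $\{f\le g(v)\}$ and $\{f\ge g(w)\}$
show that $g(w)-g(v)\le Ro_n(f)$.
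If $\{f>g(v)+\epsilon\}$ or $\{f<g(v)-\epsilon\}$ has $\mu_v$-measure at
least~$\eta$, then in the same way $\epsilon\le Ro_n(f)$, which is false for
large~$n$.
\end{proof}

\section{Upper bounds}
\label{sec.upper}

This section uses no additional axioms.
We first show that very sparse graphs are one-dimensional at a prescribed scale.
Dismantling such graphs by removing leaves and long paths is a standard device,
see for instance~\cite{ABLT}.

\begin{lemma}\label{lem.sparse}
For every integer $r\ge1$ there is an $\epsilon>0$ with the following property.
If every set $A$ of vertices of a finite graph~$G$ spans at most
$(1+\epsilon)|A|$ edges, then the vertices of $G$ can be coloured with two
colours so that all monochromatic $r$-chains have diameter at most~$12r$.
\end{lemma}

\begin{proof}
Put $s=8r$ and take $\epsilon<1/(6s+2)$.
We claim that there is a set $Q$ of vertices, at mutual distances larger
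than~$s$, such that $G\setminus Q$ is a forest.

We prove this by induction on the number $p$ of vertices.
A vertex of degree at most~$1$ can be deleted.
So can a component that is a cycle; one of its vertices is then added to~$Q$.
Suppose $G$ is nonempty and has neither, and let $q$ be its number of edges.
The number $b$ of vertices of degree at least~$3$ satisfies
$b\le2(q-p)\le2\epsilon p$.
These vertices cut $G$ into $b+q-p\le3\epsilon p$ paths, possibly closed, whose
interior vertices have degree~$2$.
As $2\epsilon p+2s\cdot3\epsilon p<p$, one of these paths has $2s+1$ consecutive
interior vertices.
Delete them, apply the inductive hypothesis, and add the middle one to~$Q$.
That vertex is at distance more than $s$ from all undeleted vertices, and any
path that runs through the deleted stretch is longer than~$s$.
This proves the claim.

Choose a root in each tree of $G\setminus Q$, and colour a vertex of depth $d$
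by the parity of~$\lfloor d/r\rfloor$.
Along a monochromatic $r$-chain of the forest $\lfloor d/r\rfloor$ has a
constant value~$j$, and all terms have the same ancestor at depth
$\max\{0,(j-1)r\}$.
Such a chain therefore has diameter at most~$4r$.

Now give all of $N_r(Q)$ the first colour.
An $r$-chain of $G$ that avoids $N_r(Q)$ is an $r$-chain of the forest.
Hence a monochromatic $r$-chain of $G$ moves at most $6r$ between consecutive
visits to~$N_r(Q)$.
If it visits $N_r(Q)$ at all, it thus does so near a single point of~$Q$, and it
stays within $6r$ of that point.
\end{proof}

Let $k\ge1$.
We call $A\subseteq X_k$ \emph{negligible} if
$\max\{\mu_v(A):v\in\Gamma_{k-1,n}\}$ tends to~$0$ as $n\to\infty$.

\begin{lemma}\label{lem.negl}
If $A$ is negligible then $\dim A^*\le\Ind A^*\le1$.
\end{lemma}

\begin{proof}
Fix $r$.
The degrees are bounded, so $N_r(A)$ is negligible as well.
By Lemma~\ref{lem.lift}(3), Lemma~\ref{lem.sparse} applies to the graph induced
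on $N_r(A)\cap\Gamma_{k,n}$ for all large~$n$.
Every $r$-chain in $A\cap\Gamma_{k,n}$ is an $r$-chain of that graph, and the
finitely many remaining pieces form a bounded set.
So $\asdim A\le1$, and we can apply the theorem quoted in the introduction.
\end{proof}

What is left of $\nu X_k$ after removing the negligible sets fits inside
$\nu X_{k-1}$; this is the reason that the covering dimension does not grow.
We write $\pi$ for the projection of $X_k$ onto $X_{k-1}$ and for the induced
map of coronas.

\begin{theorem}\label{thm.dim}
$\dim\nu X_k=1$ for $1\le k<\infty$.
\end{theorem}

\begin{proof}
We prove $\dim\nu X_k\le1$ by induction, starting from $\dim\nu X_0=0$.
Let $C$ be the closed set of points of $\nu X_k$ that are not in the interior of
$A^*$ for any negligible~$A$.
By compactness a closed set disjoint from $C$ lies in one such~$A^*$, so it has
covering dimension at most~$1$.

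Let $f$ be a Higson function and let $g$ be its median function on~$X_{k-1}$.
By Lemma~\ref{lem.median} the subsets $\{|f-g\circ\pi|>\epsilon\}$ of $X_k$ are
negligible, and so $f=g\circ\pi$ on~$C$.
As $f$ was arbitrary, $\pi$ embeds $C$ into $\nu X_{k-1}$.
Hence $\dim C\le1$, and Dowker's theorem gives $\dim\nu X_k\le1$.

A Higson function that is $\{0,1\}$-valued on $\nu X_k$ oscillates by $o(1)$ on
the connected graph~$\Gamma_{k,n}$.
The same is then true of all uniform limits of linear combinations of such
functions.
It is not true of the Higson function that equals $\min\{1,d(x,x_n)/n\}$
on~$\Gamma_{k,n}$, where $x_n\in\Gamma_{k,n}$ is arbitrary.
So $\nu X_k$ is not zero-dimensional.
\end{proof}

For the large inductive dimension the same idea loses one unit at each step.

\begin{theorem}\label{thm.Ind}
$\Ind\nu X_k\le k$ for $k<\infty$.
\end{theorem}

\begin{proof}
Say that a closed subset $P$ of a compact space $Z$ \emph{weakly separates} $F$
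and $G$ if $Z\setminus P$ is the union of disjoint open sets $U$ and $V$ with
$U\cap G=V\cap F=\emptyset$.
A set that weakly separates disjoint closed neighbourhoods of $F$ and $G$
contains a partition between $F$ and~$G$.
So weakly separating sets may be used to bound~$\Ind$.

We note one consequence.
If $Z=A\cup B$ with $A$ and $B$ closed, $\Ind A\le m$, $\Ind B\le0$ and $m\ge0$,
then $\Ind Z\le m$.
For $m=0$ this is the sum theorem for~$\dim$.
For $m>0$ it follows by induction, since $L\cup B$ weakly separates $F$ and $G$
whenever $L$ is a partition in $A$ between $F\cap A$ and~$G\cap A$.

It suffices to prove, by induction on $m\ge0$, that $\Ind Z\le m+1$ for every
closed $Z\subseteq\nu X_k$ with $\Ind\pi[Z]\le m$.
Let $F,G\subseteq Z$ be closed and disjoint.
Take a Higson function $f$ that is $0$ on $F$ and $1$ on~$G$, let $g$ be its
median function on $X_{k-1}$, and put $h=|f-g\circ\pi|$.
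By Lemmas \ref{lem.median} and~\ref{lem.negl} the set $D=Z\cap\{h\ge1/8\}$
satisfies $\Ind D\le1$.

In $D$ choose a partition $M$ between $\{h=1/8\}$ and $\{h\ge1/4\}$ and a
partition $M'$ between $F\cap D$ and $G\cap D$, both with $\Ind\le0$.
Then $Z\setminus M$ is the union of disjoint open sets $O_1\subseteq\{h<1/4\}$
and $O_2\subseteq D$.
In $\pi[Z]$ choose a partition $L$ between $\{g\le1/4\}$ and $\{g\ge3/4\}$ with
$\Ind L\le m-1$.
The set
$$
P=M\cup M'\cup\bigl(Z\cap\pi^{-1}[L]\bigr)
$$
weakly separates $F$ and~$G$: on $O_1$ use the two sides of~$L$, and on $O_2$
those of~$M'$.
The set $Z\cap\pi^{-1}[L]$ is empty if $m=0$, and has $\Ind\le m$ by the
inductive hypothesis otherwise.
Hence $\Ind P\le m$.
\end{proof}

\section{Thick partitions}
\label{sec.thick}

We now work in the Cohen model and show that the bound just obtained is
attained, even by~$\ind$.
In this model $\cee=\aleph_2$, and the Cantor set is not a union of $\aleph_1$
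meager sets; see~\cite{Ku} for the forcing background.
The only other fact that we need is an interpolation lemma.
It is a standard consequence of mutual genericity, closely related to the weak
Freese--Nation property studied in~\cite{FKS}.

\begin{lemma}[Cohen model]\label{lem.cohen}
Let $\calB$ be a family of at most $\aleph_1$ subsets of a countable set~$Y$,
and let $\calA_\alpha$, for $\alpha<\omega_2$, be finite families of subsets
of~$Y$.
There are an unbounded set $S\subseteq\omega_2$ and a family $\calR$ of at most
$\aleph_1$ subsets of $Y$ with the following property.
If $\alpha,\beta\in S$ are distinct, $A\in\calA_\alpha$, $A'\in\calA_\beta$,
$B\in\calB$ and $A\cap A'\subseteq B$, then there are $C,C'\in\calR$ such that
$A\subseteq C$, $A'\subseteq C'$ and $C\cap C'\subseteq B$.
\end{lemma}

\begin{proof}
We may assume $Y=\omega$.
Write the model as $\mathbf V[G]$, where $\mathbf V$ satisfies $\CH$ and $G$ is
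generic for $\operatorname{Fn}(\omega_2,2)$.
By the countable chain condition there are, in~$\mathbf V$, a set
$J\subseteq\omega_2$ of size $\aleph_1$ and a sequence of countable sets
$I_\alpha\subseteq\omega_2$ such that $\calB\subseteq\mathbf V[G|J]$ and
$\calA_\alpha\subseteq\mathbf V[G|I_\alpha]$.
The $\Delta$-system lemma, applied in~$\mathbf V$, gives an unbounded $S$ such
that, after a countable enlargement of~$J$, the sets $I_\alpha\setminus J$ with
$\alpha\in S$ are pairwise disjoint.
Let $\calR$ consist of the subsets of $\omega$ in $\mathbf V[G|J]$; there are
$\aleph_1$ of these.

Over $\mathbf V[G|J]$ the sets $A$ and $A'$ have names $\dot A$ and $\dot A'$ in
the first and second factor of
$\operatorname{Fn}(I_\alpha\setminus J,2)\times
 \operatorname{Fn}(I_\beta\setminus J,2)$.
Some pair $(p,p')$ in the generic filter forces $\dot A\cap\dot A'\subseteq B$.
Let $C$ be the set of those $x$ for which some extension of $p$ forces
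$x\in\dot A$, and define $C'$ from $p'$ and $\dot A'$ in the same way.
These sets are as required.
\end{proof}

Fix $k\ge1$ and write $Y=X_k$.
For $i\le k$ call a set $A\subseteq Y$ \emph{$i$-full} if
$\min\{\mu_v(A):v\in\Gamma_{i,n}\}$ tends to $1$ as $n\to\infty$.
For a closed set $Z\subseteq\nu Y$ consider the ideal
$$
\calI(Z)=\{W\subseteq Y:W^*\cap Z=\emptyset\}.
$$
We say that $Z$ is \emph{$i$-thick} if there is a family of at most $\aleph_1$
sets, none of them $i$-full, such that every member of $\calI(Z)$ is contained
in a member of the family.
The space $\nu Y$ is $0$-thick, because $\calI(\nu Y)$ consists of the finite
sets.
An $i$-thick set is nonempty, because $Y\in\calI(\emptyset)$.

Next we describe the closed sets that will be separated.
To a sequence $a=\langle a_n\rangle_n$ with $a_n\in\Gamma_{i,n}$ we associate
$$
F_a=\bigcap\bigl\{A^*:A\subseteq Y\text{ and }\lim\nolimits_n\mu_{a_n}(A)=1\bigr\}.
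$$
Two such sequences $a$ and $b$ are \emph{far apart} if $d(a_n,b_n)\ge n$ for
all~$n$.
In that case $F_a\cap F_b=\emptyset$, as the function
$\min\{1,d(\,\cdot\,,a_n)/n\}$, pulled back to~$Y$, shows.
As far as the small inductive dimension is concerned, $F_a$ behaves like a
point.

\begin{lemma}\label{lem.point}
Let $Z\subseteq\nu Y$ be closed, with $\ind Z\le m$ for some $m\ge0$, and let
$a$ and $b$ be far apart.
Then there is a partition $L$ in $Z$ between $F_a\cap Z$ and $F_b\cap Z$ with
$\ind L\le m-1$.
\end{lemma}

\begin{proof}
Let $\lambda:\nu Y\to\nu X_0$ be the projection.
Given a Higson function~$f$, let $g(n)$ be a median of $f$ on~$[a_n]$, and
regard $g$ as a function on~$X_0$.
By Lemma~\ref{lem.median} we have $f=g\circ\lambda$ on~$F_a$.
So $\lambda$ is one-to-one on~$F_a$.

For each $x\in F=F_a\cap Z$ choose an open neighbourhood $O_x$ in $Z$ whose
closure misses~$F_b$ and with $\ind\Fr O_x\le m-1$.
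The compact set $\lambda[F\setminus O_x]$ does not contain $\lambda(x)$, so
$\lambda(x)$ has a clopen neighbourhood $Q_x$ with
$F\cap\lambda^{-1}[Q_x]\subseteq O_x$.
Choose finitely many points $x_j$ and pairwise disjoint clopen sets
$Q_j\subseteq Q_{x_j}$ that cover~$\lambda[F]$.
Put $U=\bigcup_j(O_{x_j}\cap\lambda^{-1}[Q_j])$.
Then $L=\Fr U$ is a partition between our two sets.
It is a topological sum of subspaces of the sets $\Fr O_{x_j}$, so
$\ind L\le m-1$.
\end{proof}

The following proposition is the heart of the proof.

\begin{proposition}[Cohen model]\label{prop.thick}
Let $1\le i\le k$ and let $Z$ be $(i-1)$-thick.
There are sequences $a,b\in\prod_n\Gamma_{i,n}$, far apart, such that every
partition in $Z$ between $F_a\cap Z$ and $F_b\cap Z$ is $i$-thick.
\end{proposition}

\begin{proof}
Call a vertex $u\in\Gamma_{i,n}$ \emph{heavy} for a set $B\subseteq Y$ if
$\mu_u(B)\ge1/3$, and \emph{light} for $B$ otherwise.

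\smallskip\noindent
\emph{Step 1: improving the witnesses.}
We find a family $\calB$ of size at most $\aleph_1$ such that every member of
$\calI(Z)$ lies in a member of~$\calB$, and such that for each $B\in\calB$ there
are infinitely many $n$ with $\mu_v(B)<1/200$ for some $v\in\Gamma_{i-1,n}$.

Let $\calB_0$ witness that $Z$ is $(i-1)$-thick, and let $B_0\in\calB_0$.
There is a positive $\eta<1/200$ such that for infinitely many $n$ some
$v\in\Gamma_{i-1,n}$ has $\mu_v(Y\setminus B_0)\ge\eta$.
By Lemma~\ref{lem.mix} there is an $R_0$ such that
$B_0'=Y\setminus N_{R_0}(Y\setminus B_0)$ has $\mu_v(B_0')<\eta$ for all
these~$v$.
Let $\calB$ consist of all unions of a set $B_0'$ and a finite set.

Given $W\in\calI(Z)$, take a Higson function $f$ that is $0$ on $Z$ and $1$
on~$W^*$.
The set $\{x\in Y:f(x)>1/2\}$ belongs to $\calI(Z)$, so it lies in some
$B_0\in\calB_0$.
It contains the $R_0$-ball around all but finitely many points of~$W$.
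Hence $W\setminus B_0'$ is finite.

\smallskip\noindent
\emph{Step 2: choosing $a$ and $b$.}
Let $T_n$ be the set of ordered pairs of vertices of $\Gamma_{i,n}$ at distance
at least~$n$.
The product $T=\prod_nT_n$ is a Cantor set.

Suppose $v\in\Gamma_{i-1,n}$ and $\mu_v(B)<1/200$, and consider the fiber of $v$
in~$\Gamma_{i,n}$, of size~$N$ say.
Fewer than $3N/200<N/64$ of its vertices are heavy for~$B$.
The graph induced on its light vertices has a component of size more than~$N/2$.
Otherwise some union of components would have size between $N/4$ and~$N/2$, and
it would have at least $N/64$ outside neighbours in the fiber, all of them
heavy.
Since $N/2\ge(4i+1)^n$, the large component is not contained in a ball of radius
$n$ of~$\Gamma_{i,n}$.
So some pair in $T_n$ is joined by a path of vertices that are light for~$B$.

It follows that for each $B\in\calB$ the following condition defines a dense
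$G_\delta$-set of points $\langle(a_n,b_n)\rangle_n$ of~$T$:
\begin{itemize}
\item[$(*)$] for infinitely many $n$ there is a path from $a_n$ to $b_n$ in
$\Gamma_{i,n}$ all of whose vertices are light for~$B$.
\end{itemize}
As $\aleph_1$ meager sets do not cover~$T$, we can fix $a$ and $b$ that satisfy
$(*)$ for all $B\in\calB$.

\smallskip\noindent
\emph{Step 3: two independent approximations of a partition.}
Let $L=Z\setminus(U\cup V)$, where $U\supseteq F_a\cap Z$ and
$V\supseteq F_b\cap Z$ are disjoint and open in~$Z$, and suppose that $L$ is not
$i$-thick.
List the subsets of $Y$ that are not $i$-full as
$\{E_\gamma:\gamma<\omega_2\}$.
For each $\alpha<\omega_2$ choose $W_\alpha\in\calI(L)$ that is not contained in
$E_\gamma$ for any $\gamma<\alpha$.

There are sets $U_\alpha,V_\alpha\subseteq Y$ such that
\begin{enumerate}
\item $W_\alpha\subseteq U_\alpha\cup V_\alpha$;
\item $U_\alpha^*\cap Z\subseteq U$ and $V_\alpha^*\cap Z\subseteq V$;
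\item $\mu_{a_n}(U_\alpha)\to1$ and $\mu_{b_n}(V_\alpha)\to1$.
\end{enumerate}
Indeed, $W_\alpha^*\cap Z$ is the union of the disjoint compact sets
$W_\alpha^*\cap U$ and $W_\alpha^*\cap V$.
Take a Higson function that is $0$ on the first and $1$ on the second, and split
$W_\alpha$ according to whether it is below~$1/2$.
This gives (1) and~(2).
The set $F_a$ misses the compact set $Z\setminus U$, so there is an $A$ with
$\mu_{a_n}(A)\to1$ and $A^*\cap Z\subseteq U$.
Add $A$ to~$U_\alpha$, and treat $V_\alpha$ likewise.

Take $R$ from Lemma~\ref{lem.mix}, for $r=1$ and $\eta=1/3$, and for
$C\subseteq Y$ put $C^\circ=\{x:N_R(\{x\})\subseteq C\}$.
Apply Lemma~\ref{lem.cohen} to $\calB$ and the families
$\calA_\alpha=\{N_R(U_\alpha),N_R(V_\alpha)\}$ to get $S$ and~$\calR$.
Choose distinct $\alpha,\beta\in S$ so large that every set
$C^\circ\cup D^\circ$, with $C,D\in\calR$, is either $i$-full or equal to some
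$E_\gamma$ with $\gamma<\min\{\alpha,\beta\}$.

By (2) the set
$$
\bigl(N_R(U_\alpha)\cap N_R(V_\beta)\bigr)\cup
\bigl(N_R(U_\beta)\cap N_R(V_\alpha)\bigr)
$$
belongs to $\calI(Z)$, so it lies in some $B\in\calB$.
We obtain $C_\alpha,D_\alpha,C_\beta,D_\beta\in\calR$ such that
$U_\xi\subseteq C_\xi^\circ$ and $V_\xi\subseteq D_\xi^\circ$ for
$\xi=\alpha,\beta$, and
$$
(C_\alpha\cap D_\beta)\cup(C_\beta\cap D_\alpha)\subseteq B .
$$
The set $C_\xi^\circ\cup D_\xi^\circ$ contains~$W_\xi$, so it is $i$-full.

\smallskip\noindent
\emph{Step 4: walking from $a_n$ to $b_n$.}
By $(*)$ and (3) we can choose $n$, and a path from $a_n$ to $b_n$ whose
vertices are light for~$B$, such that for $\xi=\alpha,\beta$
\begin{itemize}
\item $a_n$ is heavy for $C_\xi^\circ$ and $b_n$ is heavy for~$D_\xi^\circ$;
\item every vertex of $\Gamma_{i,n}$ is heavy for $C_\xi^\circ$ or
      for~$D_\xi^\circ$.
\end{itemize}
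Suppose that a vertex $u$ of the path is heavy for both $C_\alpha^\circ$ and
$C_\beta^\circ$, and let $w$ be the next vertex.
Then $\mu_w(C_\alpha)>2/3$, by the choice of~$R$.
If $w$ were heavy for $D_\beta^\circ$ we would also have $\mu_w(D_\beta)>2/3$,
and hence $\mu_w(B)>1/3$.
So $w$ is light for~$D_\beta^\circ$ and, by symmetry, for~$D_\alpha^\circ$.
Therefore $w$ is again heavy for both $C_\alpha^\circ$ and~$C_\beta^\circ$.
Starting at $a_n$ and following the path, we find that $b_n$ is light
for~$D_\alpha^\circ$, a contradiction.
\end{proof}

We can now compute the inductive dimensions.

\begin{theorem}[Cohen model]\label{thm.ind}
$\ind\nu X_k=\Ind\nu X_k=k$ for $1\le k<\infty$.
\end{theorem}

\begin{proof}
We show by downward induction on $i$ that every $i$-thick set $Z$ has
$\ind Z\ge k-i$.
For $i=k$ this holds because $Z\ne\emptyset$.
Let $1\le i\le k$, and suppose that $Z$ is $(i-1)$-thick and $\ind Z\le k-i$.
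Take $a$ and $b$ from Proposition~\ref{prop.thick}.
Lemma~\ref{lem.point} then provides an $i$-thick set $L$ with
$\ind L\le k-i-1$, contrary to the inductive hypothesis.

As $\nu X_k$ is $0$-thick we get $\ind\nu X_k\ge k$, and
Theorem~\ref{thm.Ind} completes the proof.
\end{proof}

\subsection{An infinite gap}
\label{sec.infinite}

It remains to treat $X_\infty$.
This is where the rescaling of the metric on $\Gamma_{k,n}$ is used.

\begin{theorem}
$\dim\nu X_\infty=1$, and in the Cohen model
$\ind\nu X_\infty=\Ind\nu X_\infty=\infty$.
\end{theorem}

\begin{proof}
For each $r$, all but finitely many pairs of distinct points at distance at most
$r$ lie in a single $X_k$ with $k\le r$.
So a bounded function on $X_\infty$ is a Higson function exactly when its
restriction to each $X_k$ is one.
In other words,
$$
hX_\infty=\beta\Bigl(\bigoplus\nolimits_{k\ge1}hX_k\Bigr).
$$
A closed subset of $hX_k$ that misses $\nu X_k$ is finite, so $\dim hX_k=1$ by
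Theorem~\ref{thm.dim} and Dowker's theorem.
The covering dimension of a normal space equals that of its \v{C}ech--Stone
compactification, and hence $\dim hX_\infty=1$.
The corona $\nu X_\infty$ is closed in $hX_\infty$ and contains every $\nu X_k$
as a closed subspace.
Both statements now follow from Theorems \ref{thm.dim} and~\ref{thm.ind}.
\end{proof}

This finishes the proof of the Main Theorem.

For a compact space $Z$ one has $\Delta Z\le n$ exactly when $Z$ is the image of
a zero-dimensional compact space under a continuous map whose fibers have at
most $n+1$ points, and $\Ind Z\le\Delta Z$; see \cite[Chapter~6]{Pe}.

\begin{corollary}
In the Cohen model $\dim\nu X_\infty=1$ and $\Delta\nu X_\infty=\infty$, so that
Siegert's question has a positive answer there.
The existence of a Higson corona $Z$ with $1=\dim Z<\Delta Z$ is independent of
$\mathsf{ZFC}$.
\end{corollary}

\begin{proof}
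The first statement follows from $\Ind\le\Delta$.
Under $\CH$ every one-dimensional compact $F$-space of weight $\cee$ is an at
most two-to-one image of a zero-dimensional compact space
\cite[Corollary~4.2]{HvM}.
By Lemma~\ref{lem.F}, every one-dimensional Higson corona then has $\Delta=1$.
\end{proof}

\begin{remark}
The conditions in Lemma~\ref{lem.lift} can be checked by a finite computation,
once computable rational values of $\delta(k,j)$ are fixed.
Taking the first suitable graph at every step makes $X_\infty$ a computable
metric space.
So it is one and the same space whose corona has inductive dimension $1$ under
$\CH$ and infinite inductive dimension in the Cohen model.
\end{remark}

\end{document}
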